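\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\lm}{\underset{\log}{\prec}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Inequalities for products of geometric means]{Inequalities for products of geometric means of positive definite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We find all weights $t$ for which the singular values of
$(A\#_tB)(A\#_{1-t}B)$, or those of $A^t(A\#_tB)B^{1-t}$, are always log
majorised by the singular values of $AB$. This disproves a conjecture of Hiai
and Lin at every weight where it was open. We also prove sharp log
majorisations that hold for all weights.
\end{abstract}

\section{Introduction}

Throughout this paper $\mathbb P$ stands for the cone of positive definite
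complex matrices of order $n$. For $A,B\in\mathbb P$ and $0\le t\le 1$, the
\emph{weighted geometric mean} of $A$ and $B$ is
\begin{equation}
A\#_tB=A^{1/2}\left(A^{-1/2}BA^{-1/2}\right)^tA^{1/2}.\label{eq1}
\end{equation}
As $t$ goes from $0$ to $1$, this matrix moves from $A$ to $B$ along a geodesic
of the Cartan metric. The midpoint is written $A\#B$. The mean is monotone in
$A$ and in $B$ for the L\"owner order, and
\begin{equation}
A\#_tB=B\#_{1-t}A,\qquad S^*(A\#_tB)S=(S^*AS)\#_t(S^*BS)\label{eq2}
\end{equation}
for every invertible $S$. These facts can be found in \cite{rbh1,ka}.

We write $s(X)$ for the tuple of singular values of $X$ in decreasing order,
and $\|X\|=s_1(X)$. When the eigenvalues of $X$ are positive, $\lambda(X)$ lists
them in decreasing order. Products and powers of tuples are formed entry by
entry. For decreasing tuples $x,y$ of positive numbers, the \emph{log
majorisation} $x\lm y$ means that
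\begin{equation}
\prod_{j=1}^kx_j\le\prod_{j=1}^ky_j,\qquad 1\le k\le n,\label{eq3}
\end{equation}
with equality at $k=n$. Classical theorems of Weyl and Horn \cite{rbh} give
\begin{equation}
\lambda(AB)\lm s(AB)\lm\lambda(A)\lambda(B).\label{eq4}
\end{equation}

If $A$ and $B$ commute, the product $(A\#_tB)(A\#_{1-t}B)$ is equal to $AB$. In
their study of eigenvalues of Hadamard products, Hiai and Lin \cite{hl} showed
that for arbitrary $A,B\in\mathbb P$
\begin{equation}
\lambda\big((A\#_tB)(A\#_{1-t}B)\big)\lm\lambda(AB),\qquad 0\le t\le1.\label{eq5}
\end{equation}
They proved the singular value version
\begin{equation}
s\big((A\#_tB)(A\#_{1-t}B)\big)\lm s(AB)\label{eq6}
\end{equation}
for $1/4\le t\le 3/4$, and conjectured it for all $t$ in $[0,1]$. At $t=0$ and
$t=1$ it is trivially true. The remaining weights are listed as open in the
recent paper of Ghabries \cite{g}.

A second product that equals $AB$ in the commuting case is
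$A^t(A\#_tB)B^{1-t}$. The majorisation
\begin{equation}
s\big(A^t(A\#_tB)B^{1-t}\big)\lm s(AB)\label{eq7}
\end{equation}
was proved for $t=1/2$ by Zou \cite{z} and by Lemos and Soares \cite{ls}, and
the latter authors asked whether it holds for all $t$. Bounds with other right
hand sides were obtained in \cite{gama}. Colbrook and Stepaniants
\cite[MI-22]{cs} have recently given a counterexample to \eqref{eq7}.

Our first theorem decides both statements for each weight. The ``if'' parts are
the known results just quoted, and the ``only if'' parts show that neither can
be extended.

\begin{thm}\label{thm1}
Let $0<t<1$ and $n\ge3$. The majorisation \eqref{eq6} holds for all
$A,B\in\mathbb P$ if and only if $1/4\le t\le3/4$. The majorisation \eqref{eq7}
holds for all $A,B\in\mathbb P$ if and only if $t=1/2$.
\end{thm}

This leaves the question of what is true for the other weights. We answer it
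for two larger families of products, by interpolating between the two ends of
the chain \eqref{eq4}. In both families the relation imposed on the parameters
says that the product equals $(AB)^d$ when $A$ and $B$ commute.

\begin{thm}\label{thm2}
Let $W=W(A,B)$ and the numbers $d,\sigma$ be given in one of the following two
ways.
\begin{enumerate}
\item[(i)] $W=(A\#_uB)^a(A\#_vB)^b$, where $0<u<1/2<v<1$, $a,b>0$ and
$a(1-2u)=b(2v-1)$. Here $d=(a+b)/2$ and $\sigma=a(1-2u)$.
\item[(ii)] $W=A^a(A\#_tB)B^b$, where $0<t<1$, $a,b\ge0$ and $b-a=1-2t$. Here
$d=(a+b+1)/2$ and $\sigma=\max(a,b)$.
\end{enumerate}
Put $\theta=\max(0,\sigma-1/2)$. Then for all $A,B\in\mathbb P$
\begin{equation}
s(W)\lm\lambda(AB)^{d-\theta}\big(\lambda(A)\lambda(B)\big)^{\theta}.\label{eq8}
\end{equation}
\end{thm}

The exponent $\theta$ cannot be lowered. This is so even if we allow a constant
factor and replace $\lambda(AB)$ by $s(AB)$, or by $s(A^pB^p)^{1/p}$ for any
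$p>0$.

\begin{thm}\label{thm3}
Let $W,d,\theta$ be as in Theorem \ref{thm2}. If $n\ge3$, $p>0$ and
$0\le\eta<\theta$, then
\begin{equation}
\sup_{A,B\in\mathbb P}\
\frac{\|W(A,B)\|}{\|A^pB^p\|^{(d-\eta)/p}\,\big(\|A\|\,\|B\|\big)^{\eta}}=\infty.
\label{eq9}
\end{equation}
\end{thm}

All norms on matrices of a fixed order are equivalent. So, outside the ranges
given in Theorem \ref{thm1}, no norm of the product in question is bounded by a
constant times the norm of $AB$.

For the two products we began with, the sharp statements for $0<t<1$ are
\begin{equation}
s\big((A\#_tB)(A\#_{1-t}B)\big)\lm
\lambda(AB)^{1-\theta}\big(\lambda(A)\lambda(B)\big)^{\theta}\label{eq10}
\end{equation}
with $\theta=\max(0,|1-2t|-1/2)$, and
\begin{equation}
s\big(A^t(A\#_tB)B^{1-t}\big)\lm
\lambda(AB)^{1-\theta}\big(\lambda(A)\lambda(B)\big)^{\theta}\label{eq11}
\end{equation}
with $\theta=|t-1/2|$. One can also keep $\lambda(AB)$ on the right and change
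the powers on the left. For $0<t<1$, $r>0$ and $n\ge3$, the majorisation
\begin{equation}
s\big((A\#_tB)^r(A\#_{1-t}B)^r\big)\lm\lambda(AB)^r\label{eq12}
\end{equation}
holds for all $A,B\in\mathbb P$ if and only if $2r|1-2t|\le1$. The choices
$r=1/2$ and $r=1$ give back the two theorems of Hiai and Lin.

\section{Proofs}

Theorem \ref{thm2} is proved by the method that Bhatia, Jain and Lim \cite{bjl}
used for the Wasserstein mean, and that goes back to Ando and Hiai \cite{ah}.
Antisymmetric tensor powers and homogeneity reduce a log majorisation to an
implication between operator inequalities, and the implication is then derived
from an inequality of Furuta type. For Theorem \ref{thm3} we show that the same
implication is necessary, and test it on matrices of order two.

It is convenient to treat both families together. Consider a product
\begin{equation}
W(A,B)=(A\#_{t_1}B)^{a_1}(A\#_{t_2}B)^{a_2}\cdots(A\#_{t_m}B)^{a_m},\label{eq13}
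\end{equation}
where $0\le t_j\le1$ and $a_j>0$. Put
\begin{equation}
x_j=1-2t_j,\qquad \sigma_k=\sum_{j=1}^ka_jx_j,\qquad d=\frac12\sum_{j=1}^ma_j,
\label{eq14}
\end{equation}
and $\sigma_0=0$. We call $W$ \emph{balanced} if $\sigma_m=0$. In that case
\begin{equation}
W(\alpha A,\beta B)=(\alpha\beta)^d\,W(A,B),\qquad \det W(A,B)=(\det AB)^d
\label{eq15}
\end{equation}
for all $\alpha,\beta>0$. Since $A=A\#_0B$ and $B=A\#_1B$, the products in
Theorem \ref{thm2} are balanced, with the values of $d$ stated there. In both
cases $0\le\theta\le d$.

\begin{prop}\label{prop4}
Let $W$ be balanced and let $0\le\theta\le d$. Suppose that, for positive
definite matrices of every order,
\begin{equation}
B\le A^{-1}\Longrightarrow\|W(A,B)\|\le\big(\|A\|\,\|B\|\big)^\theta.\label{eq16}
\end{equation}
Then \eqref{eq8} holds for all $A,B\in\mathbb P$.
\end{prop}

\begin{proof}
Given $A$ and $B$, let $c=\lambda_1(AB)$. Then $B/c\le A^{-1}$. Applying
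\eqref{eq16} to the pair $(A,B/c)$ and using \eqref{eq15}, we get
\begin{equation}
\|W(A,B)\|\le\lambda_1(AB)^{d-\theta}\big(\|A\|\,\|B\|\big)^\theta.\label{eq17}
\end{equation}
The $k$th antisymmetric tensor power $\Lambda^k$ respects products, and real
powers of positive definite matrices. Hence
$\Lambda^kW(A,B)=W(\Lambda^kA,\Lambda^kB)$ by \eqref{eq1}. Moreover
$\|\Lambda^kX\|=s_1(X)\cdots s_k(X)$ for every $X$, and
$\lambda_1(\Lambda^k(AB))=\lambda_1(AB)\cdots\lambda_k(AB)$. Thus \eqref{eq17},
written for $\Lambda^kA$ and $\Lambda^kB$, is the $k$th inequality required in
\eqref{eq8}. Equality at $k=n$ comes from \eqref{eq15}.
\end{proof}

Suppose now that $B\le A^{-1}$, and put $Y=A^{-1/2}BA^{-1/2}$. Then
$Y\le A^{-2}$. The L\"owner--Heinz inequality and inversion give
\begin{equation}
Y^c\le A^{-2c},\qquad A^{2c}\le Y^{-c},\qquad 0\le c\le1.\label{eq18}
\end{equation}
In particular $A\#_tB=A^{1/2}Y^tA^{1/2}\le A^{1-2t}$. The next proposition says
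that for $t<1/2$ this inequality may be raised to any power up to $1/(1-2t)$.
It is a form of the Furuta inequality with negative powers, studied by Fujii,
Furuta and Kamei \cite{ffk} and by Tanahashi \cite{t}. We include a direct proof
of the case we need.

\begin{prop}\label{prop5}
Let $B\le A^{-1}$, $0\le t<1/2$ and $x=1-2t$. Then
\begin{equation}
(A\#_tB)^{\rho}\le A^{x\rho},\qquad 0\le\rho\le1/x.\label{eq19}
\end{equation}
\end{prop}

\begin{proof}
Let $C=A^{1/2}Y^{t/2}$, $X=CC^*=A\#_tB$ and $H=C^*C=Y^{t/2}AY^{t/2}$. We prove
the two inequalities
\begin{equation}
X^\rho\le A^{x\rho},\qquad H^\rho\le Y^{-x\rho/2}\label{eq20}
\end{equation}
together. By \eqref{eq18} we have $X\le A^{x}$ and $H\le Y^{t-1/2}=Y^{-x/2}$. So
\eqref{eq20} holds for $0\le\rho\le1$ by the L\"owner--Heinz inequality.

Assume that \eqref{eq20} holds for some $\rho\ge0$ with $x(1+\rho)\le1$. The
polar decomposition of $C$ shows that
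\[
X^{1+\rho}=CH^\rho C^*,\qquad H^{1+\rho}=C^*X^\rho C.
\]
The number $c=t-x\rho/2=(1-x(1+\rho))/2$ lies in $[0,1]$. Hence, by
\eqref{eq20} and \eqref{eq18},
\[
X^{1+\rho}\le A^{1/2}Y^{c}A^{1/2}\le A^{1-2c}=A^{x(1+\rho)}.
\]
The number $(1+x\rho)/2$ also lies in $[0,1]$, and in the same way
\[
H^{1+\rho}\le Y^{t/2}A^{1+x\rho}Y^{t/2}\le Y^{t-(1+x\rho)/2}=Y^{-x(1+\rho)/2}.
\]
Thus \eqref{eq20} holds with $1+\rho$ in place of $\rho$. Finitely many such
steps cover the interval $[0,1/x]$.
\end{proof}

We can now prove Theorem \ref{thm2}. By Proposition \ref{prop4} we may assume
that $B\le A^{-1}$, and we have to show that $\|W\|\le(\|A\|\,\|B\|)^\theta$.

In case (i) let $X=A\#_uB$, $Z=A\#_vB$, $x=1-2u$ and $y=2v-1$. We have
$A\le B^{-1}$ and $Z=B\#_{1-v}A$. So Proposition \ref{prop5} applies to $X$, and
also to $Z$ with the roles of $A$ and $B$ exchanged. It gives
\begin{equation}
\|X\|\le\|A\|^x,\qquad\|Z\|\le\|B\|^y,\label{eq21}
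\end{equation}
and, for $0\le\tau\le1/2$,
\[
X^{2\tau/x}\le A^{2\tau},\qquad Z^{2\tau/y}\le B^{2\tau}\le A^{-2\tau}.
\]
The last two inequalities can be rewritten as
\begin{equation}
\|X^{\tau/x}A^{-\tau}\|\le1,\qquad\|A^{\tau}Z^{\tau/y}\|\le1,\qquad
0\le\tau\le1/2.\label{eq22}
\end{equation}
Choose $\tau=\min(\sigma,1/2)$. Then $ax=by=\sigma=\theta+\tau$, and therefore
\[
W=X^aZ^b=X^{\theta/x}\,\big(X^{\tau/x}A^{-\tau}\big)\big(A^\tau Z^{\tau/y}\big)\,Z^{\theta/y}.
\]
The required bound follows from \eqref{eq21} and \eqref{eq22}.

In case (ii) we have $W^*=B^b(B\#_{1-t}A)A^a$, which is a product of the same
kind in the pair $(B,A)$. So we may assume that $t\le1/2$, and then $\sigma=b$.
Put
\[
\tau=\min(b,1/2),\qquad\beta=1/2-\tau,\qquad\alpha=2t-\beta.
\]
Then $b=\theta+\tau$ and $a+1/2=\theta+\alpha$. If $\theta=0$, then
$\alpha=a+1/2$, and if $\theta>0$, then $\beta=0$ and $\alpha=2t$. In either
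case $\alpha$ and $\beta$ are nonnegative and their sum is $2t\le1$. Now
\begin{align*}
W&=A^{a+1/2}\,Y^t\,A^{1/2}B^b\\
&=A^\theta\,\big(A^\alpha Y^{\alpha/2}\big)\big(Y^{\beta/2}A^\beta\big)\big(A^\tau B^\tau\big)\,B^\theta.
\end{align*}
The first two factors in parentheses are contractions by \eqref{eq18}. So is
the third, because $B^{2\tau}\le A^{-2\tau}$. This completes the proof of
Theorem \ref{thm2}.

\medskip

The proof of Theorem \ref{thm3} makes use of the well known fact that the
geometric mean is not continuous at singular matrices. The next proposition
shows how large the jump can be. Any matrix $A_0\le F$ can be made to appear in
the limit of the means, while the matrices themselves tend to $F\oplus0$ and
$F^{-1}\oplus0$.

\begin{prop}\label{prop6}
Let $A_0,F\in\mathbb P$, and suppose that $F-A_0=VV^*$ for some $n\times r$
matrix $V$. Then there are positive definite matrices $A_\eps,B_\eps$ of order
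$n+r$, defined for $\eps>0$, such that as $\eps\to0$
\begin{equation}
A_\eps\to F\oplus0,\qquad B_\eps\to F^{-1}\oplus0,\label{eq23}
\end{equation}
and
\begin{equation}
A_\eps\#_tB_\eps\to(A_0\#_tF^{-1})\oplus0,\qquad 0<t\le1.\label{eq24}
\end{equation}
\end{prop}

\begin{proof}
Define
\[
S_\eps=\begin{bmatrix}I_n&0\\V^*&\eps I_r\end{bmatrix},\quad
A_\eps=S_\eps^*(A_0\oplus I_r)S_\eps,\quad
B_\eps=S_\eps^*(F^{-1}\oplus\eps I_r)S_\eps.
\]
Since $S_\eps$ is invertible, \eqref{eq2} gives, for $0\le t\le1$,
\begin{align*}
A_\eps\#_tB_\eps&=S_\eps^*\big((A_0\#_tF^{-1})\oplus\eps^tI_r\big)S_\eps\\
&=\begin{bmatrix}A_0\#_tF^{-1}&0\\0&0\end{bmatrix}
+\eps^t\begin{bmatrix}VV^*&\eps V\\\eps V^*&\eps^2I_r\end{bmatrix}.
\end{align*}
For $t>0$ the second term tends to zero. This proves \eqref{eq24}, and the case
$t=1$ is the statement about $B_\eps$. For $t=0$ the sum tends to
$(A_0+VV^*)\oplus0=F\oplus0$.
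\end{proof}

We also need two elementary estimates for the entries of a power. Let $M$ be a
real $2\times2$ positive definite matrix with $M_{12}\ge0$ and eigenvalues
$\mu_1\ge\mu_2$, and let $c\ge0$. Then $M^c$ is real, and
\begin{equation}
(M^c)_{12}\ge\min(c,1)\,\mu_1^{c-1}M_{12},\qquad
(M^c)_{ii}\ge\big((M^{-1})_{ii}\big)^{-c}.\label{eq25}
\end{equation}
The first is trivial if $\mu_1=\mu_2$, since $M_{12}=0$ in that case. Otherwise
\[
(M^c)_{12}=\frac{\mu_1^c-\mu_2^c}{\mu_1-\mu_2}\,M_{12},
\]
and we use the inequality $1-\xi^c\ge\min(c,1)(1-\xi)$ for $0<\xi<1$. The second
is Jensen's inequality for the convex function $\xi^{-c}$ and the matrix
$M^{-1}$. In particular, all entries of $M^c$ are nonnegative.

\begin{prop}\label{prop7}
Let $W$ be a balanced product \eqref{eq13}, and let $k$ be an index with
$0<t_k<1$. Put $\sigma=\max(|\sigma_{k-1}|,|\sigma_k|)$. If
$0\le\eta<\sigma-1/2$, then \eqref{eq9} holds for all $p>0$ and $n\ge3$.
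\end{prop}

\begin{proof}
Interchanging $A$ and $B$ replaces each $t_j$ by $1-t_j$ and each $\sigma_j$ by
$-\sigma_j$. It does not change the denominator in \eqref{eq9}. So we may assume
that $t_k\le1/2$. Then $\sigma_{k-1}\le\sigma_k$, and
\begin{equation}
\sigma=\max(\sigma_k,-\sigma_{k-1}).\label{eq26}
\end{equation}

Fix $0<\delta<1$ and let
\[
F=\begin{bmatrix}1&0\\0&\delta\end{bmatrix},\qquad
V=\frac12\begin{bmatrix}1\\-\delta^{1/2}\end{bmatrix},\qquad
A_0=F-VV^*=\frac14\begin{bmatrix}3&\delta^{1/2}\\\delta^{1/2}&3\delta\end{bmatrix}.
\]
The eigenvalues of $F^{-1/2}A_0F^{-1/2}$ are $1$ and $1/2$, so
$F/2\le A_0\le F$. Let $A_\eps,B_\eps$ be the $3\times3$ matrices given by
Proposition \ref{prop6}. Put $X_j=A_0\#_{t_j}F^{-1}$ if $t_j>0$, and $X_j=F$ if
$t_j=0$. Positive powers are continuous on positive semidefinite matrices.
Hence, as $\eps\to0$,
\begin{equation}
\|A_\eps^pB_\eps^p\|\to1,\qquad\|A_\eps\|\,\|B_\eps\|\to\delta^{-1},\qquad
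\|W(A_\eps,B_\eps)\|\to\|W_0\|,\label{eq27}
\end{equation}
where $W_0=X_1^{a_1}\cdots X_m^{a_m}$.

We estimate the entries of the factors of $W_0$. Since
$F\#_{t_j}F^{-1}=F^{x_j}$, monotonicity of the mean gives
\begin{equation}
\tfrac12F^{x_j}\le X_j\le F^{x_j},\qquad1\le j\le m.\label{eq28}
\end{equation}
For $t_j>0$ we have, by \eqref{eq2},
\[
X_j=F^{-1/2}M^{1-t_j}F^{-1/2},\qquad\text{where } M=F^{1/2}A_0F^{1/2}.
\]
Here $M\le F^2\le I$ and $M_{12}=\delta/4$. So \eqref{eq25} yields
\begin{equation}
(X_j)_{12}\ge\tfrac14(1-t_j)\,\delta^{1/2}\qquad\text{if } t_j>0.\label{eq29}
\end{equation}
Thus every $X_j$ has nonnegative entries, and so has every $X_j^{a_j}$. From
\eqref{eq28} we have $X_j^{-1}\le2F^{-x_j}$, and then \eqref{eq25} shows that
\begin{equation}
(X_j^{a_j})_{11}\ge2^{-a_j},\qquad(X_j^{a_j})_{22}\ge2^{-a_j}\delta^{a_jx_j}.
\label{eq30}
\end{equation}
Since $x_k\ge0$, the largest eigenvalue of $X_k$ lies in $[1/2,1]$ by
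\eqref{eq28}. Using \eqref{eq25} once more, with \eqref{eq29} and
$0<t_k\le1/2$, we get
\begin{equation}
(X_k^{a_k})_{12}=(X_k^{a_k})_{21}\ge\min(a_k,1)\,2^{-a_k-3}\,\delta^{1/2}.
\label{eq31}
\end{equation}

Each entry of $W_0$ is a sum of nonnegative terms, and so it is at least as
large as any one of them. With $c=\min(a_k,1)\,2^{-2d-3}$, the estimates
\eqref{eq30} and \eqref{eq31} and the relation $\sigma_m=0$ give
\begin{align*}
(W_0)_{12}&\ge\prod_{j<k}(X_j^{a_j})_{11}\cdot(X_k^{a_k})_{12}\cdot
\prod_{j>k}(X_j^{a_j})_{22}\ \ge\ c\,\delta^{1/2-\sigma_k},\\
(W_0)_{21}&\ge\prod_{j<k}(X_j^{a_j})_{22}\cdot(X_k^{a_k})_{21}\cdot
\prod_{j>k}(X_j^{a_j})_{11}\ \ge\ c\,\delta^{1/2+\sigma_{k-1}}.
\end{align*}
By \eqref{eq26} it follows that $\|W_0\|\ge c\,\delta^{1/2-\sigma}$.

In view of \eqref{eq27}, the supremum in \eqref{eq9} for $n=3$ is therefore at
least $c\,\delta^{1/2-\sigma+\eta}$. The constant $c$ does not depend on
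$\delta$, and the exponent is negative. Letting $\delta\to0$ proves the
assertion for $n=3$. For $n>3$ use $A_\eps\oplus I_{n-3}$ and
$B_\eps\oplus I_{n-3}$. This does not change the first two limits in
\eqref{eq27}, and it does not decrease the third.
\end{proof}

Theorem \ref{thm3} is a special case of this. For the product (i) take $k=1$,
so that $\sigma_{k-1}=0$ and $\sigma_k=a(1-2u)$. For the product (ii) omit any
factor with exponent zero, and let $k$ be the position of $A\#_tB$. Then
$\sigma_{k-1}=a$ and $\sigma_k=a+1-2t=b$. In both cases the number $\sigma$ of
Proposition \ref{prop7} is the one in Theorem \ref{thm2}, and $0\le\eta<\theta$
means that $0\le\eta<\sigma-1/2$.

It remains to deduce Theorem \ref{thm1} and the statements
\eqref{eq10}--\eqref{eq12}. Consider
\[
W=(A\#_tB)^r(A\#_{1-t}B)^r.
\]
Replacing $t$ by $1-t$ replaces $W$ by $W^*$, so we may take $t\le1/2$. For
$t<1/2$ this is a product of type (i) with $d=r$ and $\sigma=r(1-2t)$. For
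$t=1/2$ we have $W=(A\#B)^{2r}$, and Theorem \ref{thm2}(ii) with $a=b=0$ gives
$s(A\#B)\lm\lambda(AB)^{1/2}$. This proves \eqref{eq10}, and it proves
\eqref{eq12} when $2r|1-2t|\le1$. When $2r|1-2t|>1$, Theorem \ref{thm3} with
$\eta=0$ and $p=1$ shows that even the inequality $\|W\|\le\|AB\|^r$ fails for
some $A,B$. Hence so does \eqref{eq12}. Taking $r=1$ and using \eqref{eq4}, we
obtain the first half of Theorem \ref{thm1}.

The product $A^t(A\#_tB)B^{1-t}$ is of type (ii) with $d=1$ and
$\sigma=\max(t,1-t)$. So $\theta=|t-1/2|$, and Theorem \ref{thm2} gives
\eqref{eq11}. For $t=1/2$ this implies \eqref{eq7}. For every other $t$ in
$(0,1)$, Theorem \ref{thm3} with $\eta=0$ and $p=1$ shows that \eqref{eq7}
fails. The proof of Theorem \ref{thm1} is complete.

\section{Remarks}

Three is the smallest order in which the conjecture of Hiai and Lin can fail:
for $n=2$ the majorisation \eqref{eq6} holds for every $t$. To see this,
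normalise so that $\det A=\det B=1$. We may assume that $A\ne B$. Then the
eigenvalues of $A^{-1/2}BA^{-1/2}$ are $e^{\pm h}$ for some $h>0$, and
\[
X=A\#_tB=\alpha A+\beta B,\qquad Z=A\#_{1-t}B=\beta A+\alpha B,
\]
where $\alpha=\sinh((1-t)h)/\sinh h$ and $\beta=\sinh(th)/\sinh h$ both lie in
$[0,1]$. Hence $XZ-ZX=(\alpha^2-\beta^2)(AB-BA)$, with
$|\alpha^2-\beta^2|\le1$. For Hermitian $X$ and $Z$ the Frobenius norm satisfies
\begin{equation}
\|XZ\|_2^2=\tr\big[(XZ)^2\big]+\tfrac12\|XZ-ZX\|_2^2.\label{eq32}
\end{equation}
By \eqref{eq5} we have $\tr[(XZ)^2]\le\tr[(AB)^2]$. Comparing \eqref{eq32} with
the same identity for $A$ and $B$ gives $\|XZ\|_2\le\|AB\|_2$. Both products
have determinant one, and $\xi^2+\xi^{-2}$ is increasing for $\xi\ge1$. So
$\|XZ\|\le\|AB\|$, which for $n=2$ is equivalent to \eqref{eq6}.

Proposition \ref{prop6} explains why nothing is gained by writing $s(AB)$
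instead of $\lambda(AB)$ on the right hand side of \eqref{eq6}. Let $W$ be a
balanced product in which every $t_j$ is positive, and suppose that for one
value of $p>0$
\begin{equation}
\|W(A,B)\|\le\|A^pB^p\|^{d/p}\label{eq33}
\end{equation}
for matrices of all orders. Given $B\le A^{-1}$, apply Proposition \ref{prop6}
with $A_0=A$, $F=B^{-1}$ and $V=(B^{-1}-A)^{1/2}$. Writing \eqref{eq33} for
$A_\eps,B_\eps$ and letting $\eps\to0$, we get $\|W(A,B)\|\le1$. So by
Proposition \ref{prop4}
\begin{equation}
s(W)\lm\lambda(AB)^d.\label{eq34}
\end{equation}
The corresponding statement for the product $AB$, which contains $A$ itself as
a factor, is of course false.

Our arguments also apply to longer products. Let $W$ be balanced, with
$0<t_j<1$ for all $j$. By Proposition \ref{prop7} the condition
\begin{equation}
|\sigma_k|\le1/2,\qquad1\le k\le m,\label{eq35}
\end{equation}
is necessary for \eqref{eq34} to hold in all orders. It is also sufficient when
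$\sigma_{k-1}\sigma_k\le0$ for every $k$. Indeed, let $B\le A^{-1}$ and write
$W$ as the product, in increasing order of $k$, of the matrices
\[
A^{\sigma_{k-1}}(A\#_{t_k}B)^{a_k}A^{-\sigma_k}.
\]
If $x_k\ne0$, then $a_k=(|\sigma_{k-1}|+|\sigma_k|)/|x_k|$, and this matrix is a
product of two of the contractions in \eqref{eq22} or their adjoints. If
$x_k=0$, then $\sigma_{k-1}=\sigma_k=0$, and it is a contraction because
$A\#B\le I$. Now Proposition \ref{prop4} gives \eqref{eq34}. We have not
determined which of the other products satisfying \eqref{eq35} obey
\eqref{eq34}.

\end{document}
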